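\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\begin{document}

\title[The \v{S}varc-Milnor Lemma for monoids by descent]{The \v{S}varc-Milnor Lemma for monoids: \\ a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Kambites extended the \v{S}varc-Milnor Lemma to monoids acting by
isometric embeddings on spaces whose distances may be asymmetric or infinite.
We prove their theorem by one short induction, each step of which chooses a
single point on a geodesic. The resulting quasi-isometry constants depend only
on how densely an orbit fills the space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Much of geometric group theory rests on the \textit{\v{S}varc-Milnor Lemma}
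\cite{Milnor68,Svarc55}, by which a group with a proper, cobounded, isometric
action on a geodesic metric space is finitely generated and shares the
large-scale geometry of that space. To carry this principle over to monoids one
must allow for the lack of inverses: the acting maps need not be onto, and a
journey that can be made in one direction may be impossible in the other. Gray
and Kambites accordingly worked with \textit{semimetric spaces}, and established
the lemma first for groups acting on these by isometries \cite{GK_groups}, and
then for monoids acting by isometric embeddings \cite[Theorem~4.1]{GK_monoids}.
The purpose of this note is to give a simpler proof of the latter theorem, with
no additional hypotheses.

The only earlier proof known to us is the original one. It takes as generators
the elements $m$ with $d(B,mB)=0$, for a ball $B$ whose translates cover the
space. A second appeal to properness, for a larger ball, shows that the non-zero
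distances $d(B,mB)$ are bounded away from zero, and this gap is then transferred
to pairs of translates. Finally, a geodesic is cut into pieces shorter than the
gap, and a word is assembled from the translates containing the division points.

Our proof needs no gap, no chain of translates and no estimates of distances
between sets. Suppose that every point is within distance $R$, in both
directions, of a point in the orbit of $x_0$. Given $m$, travel a distance $R+1$
from $x_0$ towards $mx_0$, and step to a nearby orbit point $sx_0$. The journey
gains $R+1$ and the step loses at most $R$. Hence $m=su$, where $s$ moves $x_0$
by at most $2R+1$, and $u$ moves $x_0$ at least one unit less than $m$ does.
Induction does the rest.

The ingredients have a history. Taking all elements of displacement at most
$2R+1$ as generators is standard for groups; see \cite{Bowditch06}, and compare
\cite[Proposition~I.8.19]{Bridson99}. Mangioni and Tesolin
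\cite[Theorem~2.4]{Mangioni26} make the same choice for inverse monoids acting
on presheaves of metric spaces. These arguments subdivide a geodesic and take
quotients of consecutive elements along it; our induction is a recursive
counterpart of that procedure, in the familiar pattern of the Euclidean
algorithm. Pulling the distance back to the acting group is the basis of the
short proof of Brodskiy, Dydak and Mitra \cite{Brodskiy06}, which goes on to use
the fact that a coarse equivalence of geodesic metric spaces is a
quasi-isometry. All of these treatments have inverses and symmetric distances
available, and none covers the theorem considered here. Our way of moving the
covering ball to the basepoint condenses the opening step of the proof in
\cite{GK_monoids}.

There are three further sections. Section~\ref{sec_semimetric} sets out the
definitions concerning spaces and actions, and Section~\ref{sec_words} those
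concerning word distances. Section~\ref{sec_svarc} contains the proof, which
relies on no outside result, and then removes a hypothesis from an application
to submonoids given in \cite{GK_monoids}.

\section{Spaces and Actions}\label{sec_semimetric}

Our terminology is that of \cite{GK_monoids}. A \textit{semimetric space} is a
set $X$ with a function $d : X \times X \to [0,\infty]$ which vanishes precisely
on the diagonal and obeys the triangle inequality
$d(x,z) \leq d(x,y)+d(y,z)$. We call $x_0$ a \textit{basepoint} if $d(x_0,y)$ is
finite for every $y \in X$. For subsets $A$ and $B$, we write $d(A,B)$ for the
infimum of $d(a,b)$ over $a \in A$ and $b \in B$. For $0 \leq r < \infty$, the
\textit{out-ball} and \textit{strong ball} of radius $r$ about $x$ are
respectively
\[
\overrightarrow{\mathcal{B}}_r(x) = \{ y \mid d(x,y) \leq r \}
\quad\text{and}\quad
\mathcal{B}_r(x) = \{ y \mid d(x,y) \leq r \text{ and } d(y,x) \leq r \}.
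\]

The space is \textit{geodesic} if, whenever $\ell = d(x,z)$ is finite, some map
$p : [0,\ell] \to X$ has $p(0)=x$, $p(\ell)=z$ and $d(p(t),p(t')) \leq t'-t$ for
all $t \leq t'$. Taking $y = p(\min(a,\ell))$ shows that a geodesic space has
the following \textit{splitting property}: for positive integers $a$ and $b$,
\begin{equation}\label{eqn_split}
d(x,z) \leq a+b \ \Longrightarrow \
d(x,y) \leq a \text{ and } d(y,z) \leq b \text{ for some } y \in X.
\end{equation}

A subset of $X$ is \textit{$\mu$-quasi-dense} if the strong balls of radius
$\mu$ about its points cover $X$. Given real numbers $\lambda,\mu \geq 1$ and
$\epsilon > 0$, a map $f$ of semimetric spaces is a
\textit{$(\lambda,\epsilon,\mu)$-quasi-isometry} if it has $\mu$-quasi-dense
image and
\[
\lambda^{-1} d(x,y) - \epsilon \ \leq \ d(f(x),f(y)) \ \leq \ \lambda\, d(x,y) + \epsilon
\]
for all $x$ and $y$. When there is such a map, the spaces are
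\textit{quasi-isometric}.

Suppose that a monoid $M$ acts on the left of $X$ \textit{by isometric
embeddings}, meaning that $d(mx,my)=d(x,y)$ for all $m \in M$ and $x,y \in X$.
The action is called
\begin{itemize}
\item \textit{cobounded} if $X = \bigcup_{m \in M} mB$ for some strong ball $B$;
\item \textit{outward proper} if, for each out-ball $C$, only finitely many
$m \in M$ satisfy $d(C,mC)=0$;
\item \textit{idealistic at} a basepoint $x_0$ if $d(mx_0,nx_0) < \infty$
implies $n \in mM$ (equivalently, $nM \subseteq mM$), and \textit{idealistic} if
there is such a basepoint.
\end{itemize}

\section{Monoids as Semimetric Spaces}\label{sec_words}

A finite generating set $S$ makes a monoid $M$ into a semimetric space:
$d_S(m,n)$ is the least $k \geq 0$ such that $n = m s_1 \cdots s_k$ with all
$s_i \in S$, and is infinite when $n \notin mM$. Rewriting the members of one
finite generating set in terms of another shows that the two semimetrics agree
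up to a bounded factor. So whether a map from $M$ is a quasi-isometry does not
depend on $S$, and we may speak of $M$ itself being quasi-isometric to a space.

The next observation is needed only for the application to submonoids.

\begin{proposition}\label{prop_words}
The space $(M,d_S)$ has the splitting property, its out-balls are finite, and
the identity element is a basepoint. If $M$ is left cancellative, then left
multiplication is an action by isometric embeddings.
\end{proposition}
\begin{proof}
A word of length at most $a+b$ is a product of words of lengths at most $a$ and
$b$. There are finitely many words of each length, and every element is
represented by one. Under left cancellation, $mxw=my$ is equivalent to $xw=y$.
\end{proof}

\section{The \v{S}varc-Milnor Lemma by Descent}\label{sec_svarc}

We come now to the theorem of Gray and Kambites.

\begin{theorem}[{\cite[Theorem~4.1]{GK_monoids}}]\label{thm_svarc}
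If a monoid $M$ has an idealistic, outward proper, cobounded action by isometric
embeddings on a geodesic semimetric space $X$, then $M$ is finitely generated
and is quasi-isometric to $X$.
\end{theorem}
\begin{proof}
Let the action be idealistic at the basepoint $x_0$, and write
$|m| = d(x_0,mx_0)$, which is always finite. As distances are preserved,
\begin{equation}\label{eqn_norm}
d(mx_0,mux_0) = |u|, \qquad\text{and hence}\qquad |mu| \leq |m|+|u|.
\end{equation}

Let the translates of $\mathcal{B}_r(c)$ cover $X$, with
$x_0 \in g\mathcal{B}_r(c)$, say. Then
\[
d(c,x_0) = d(gc,gx_0) \leq d(gc,x_0)+d(x_0,gx_0) \leq r+|g|.
\]
Since $d(x_0,c)$ is finite too, $\mathcal{B}_r(c) \subseteq \mathcal{B}_R(x_0)$
for some integer $R \geq 1$. Thus the orbit $Mx_0$ is $R$-quasi-dense. Put
\[
S = \{ s \in M \mid |s| \leq 2R+1 \}.
\]
This set is finite by outward properness, since each $s \in S$ has
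$sx_0 \in C \cap sC$, where $C = \overrightarrow{\mathcal{B}}_{2R+1}(x_0)$.

\begin{claim}
For each integer $k \geq 1$, if $|m| \leq 2R+k$ then $m \in S^k$.
\end{claim}
\begin{proof}[Proof of Claim]
For $k=1$ this is the definition of $S$. Assume it for $k$, and let
$|m| \leq 2R+k+1$. By \eqref{eqn_split} there is a point $y$ with
\[
d(x_0,y) \leq R+1 \qquad\text{and}\qquad d(y,mx_0) \leq R+k.
\]
Choose $s \in M$ with $y \in \mathcal{B}_R(sx_0)$. Passing through $y$, we find
that
\[
d(x_0,sx_0) \leq 2R+1 \qquad\text{and}\qquad d(sx_0,mx_0) \leq 2R+k.
\]
The first inequality says that $s \in S$. The second gives $m=su$ for some
$u \in M$, because the action is idealistic, and then $|u| \leq 2R+k$ by
\eqref{eqn_norm}. So $u \in S^k$ and $m \in S^{k+1}$.
\end{proof}

In particular $S$ generates $M$. Moreover, for all $m,n \in M$,
\begin{equation}\label{eqn_qi}
d_S(m,n) - 1 \ \leq \ d(mx_0,nx_0) \ \leq \ (2R+1)\, d_S(m,n).
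\end{equation}
For the left inequality, we may suppose that $t = d(mx_0,nx_0)$ is finite. Then
$n=mu$ with $|u|=t$, and the claim gives $u \in S^{\lfloor t \rfloor+1}$. For
the right inequality, if $n = m s_1 \cdots s_k$ with all $s_i \in S$, then
$d(mx_0,nx_0) \leq |s_1|+\dots+|s_k| \leq (2R+1)k$ by \eqref{eqn_norm}.
Therefore $m \mapsto mx_0$ is a $(2R+1,1,R)$-quasi-isometry from $(M,d_S)$ to
$X$.
\end{proof}

Geodesics entered this proof only through \eqref{eqn_split}, and outward
properness only through the finiteness of $S$. The same argument therefore
gives the following.

\begin{corollary}\label{cor_weak}
Let a monoid $M$ act coboundedly by isometric embeddings on a semimetric space
$X$ with the splitting property, and let the action be idealistic at a basepoint
$x_0$. If $\{ m \in M \mid d(x_0,mx_0) \leq t \}$ is finite for every real $t$,
then $M$ is finitely generated and $m \mapsto mx_0$ is a quasi-isometry.
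\end{corollary}

This version applies directly to word distances, with no need to add edges to
make the space geodesic. To illustrate, call a submonoid $M$ of $N$ \textit{left
unitary} if $m \in M$, $u \in N$ and $mu \in M$ together force $u \in M$. The
next statement is proved in \cite[Theorem~4.4]{GK_monoids} under the further
assumption that $N$ has \textit{finite geometric type}, that is, that each
equation $xb=c$ has only finitely many solutions $x \in N$.

\begin{corollary}\label{cor_submonoid}
Let $N$ be a finitely generated left cancellative monoid, and $M$ a left unitary
submonoid. If $N=MP$ for some finite set $P$ of right invertible elements of
$N$, then $M$ is finitely generated and its inclusion into $N$ is a
quasi-isometry.
\end{corollary}
\begin{proof}
Give $N$ a word semimetric $d$, let $M$ act on it by left multiplication, and
take the identity $e$ as basepoint. By Proposition~\ref{prop_words}, it remains
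only to check two of the hypotheses of Corollary~\ref{cor_weak}. Each $p \in P$
has $d(p,e)<\infty$, being right invertible, so $P$ lies in a strong ball about
$e$; as $MP=N$, the action is cobounded. If $m,n \in M$ and $d(m,n)<\infty$,
then $n=mu$ with $u \in N$, and $u \in M$ since $M$ is left unitary. So the
action is idealistic at $e$.
\end{proof}

The omitted assumption is a real restriction. In the monoid
$\langle a,b \mid ab=b \rangle$, left multiplication by either generator is
injective on the normal forms $b^ia^j$, so the monoid is left cancellative. Yet
every power of $a$ solves the equation $xb=b$.

\end{document}
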